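\documentclass[letterpaper,eqsecnum,aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{bm}
\usepackage{slashed}
\usepackage{hyperref}

\newcommand{\im}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}

\begin{document}

\title{Tensor amplitudes free of kinematic singularities for partial wave analysis of
\texorpdfstring{$\psi\to\Delta\bar\Delta$}{} and of two-body decays with arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive covariant tensor amplitudes for the two-body decay of massive particles with arbitrary
spins. There is one amplitude for each partial wave $(L,S)$. It reduces to that wave at threshold
and has exact parity and charge conjugation properties, and the couplings are free of kinematic
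singularities and constraints for all nonzero values of the three invariant masses. The admixture of
other waves can be removed to any finite order in the momentum. We prove that it cannot be removed
exactly, unless only one wave is allowed or the waves are the two triplets $L=J\pm1$ of a pair of
spin-$1/2$ particles. Explicit formulae are given for $\psi\to\Delta\bar\Delta$ and for the other
vertices leading to $p\bar p\pi^+\pi^-$.
\end{abstract}

\maketitle

\section{Introduction}

The large $J/\psi$ and $\psi(2S)$ samples of BESIII allow a partial wave analysis (PWA) of
$\psi\to\Delta\bar\Delta\to p\bar p\pi^+\pi^-$. Since the $\Delta$ is broad, both daughter masses
change from event to event, and the mass dependence built into the amplitudes enters the fitted
line-shapes. For this reason Dong, Su, Cai, Zhu and Gao~\cite{Dong} listed tensor amplitudes for all
vertices of this reaction, with baryon-pair spins up to $(\frac72,\frac32)$. They checked the list by
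counting helicity couplings. They left open the construction of amplitudes with definite orbital
angular momentum $L$ and total spin $S$, and with it the treatment of C-parity.

Covariant L-S amplitudes, developed earlier in Refs.~\cite{Chung,ZouBugg,ZouHussain}, have since been
extended to any spin~\cite{Li,Jing23}. The latest constructions, by Huang, Wang and Yu~\cite{Huang} and
by Jing, Wu and Wu~\cite{Jing26}, are manifestly covariant and give exactly pure waves. Complete sets
of vertices without L-S labels are available as well~\cite{Scadron,Durieux,Choi}.

For broad resonances the right number of terms is not enough. If the amplitudes degenerate at some
values of the masses, then the couplings of a perfectly smooth vertex have poles there, with
correlated residues, and they cannot be parameterized as independent smooth functions. Such
constraints at thresholds and pseudothresholds have long been known~\cite{JacksonHite}, and their
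relevance to PWA has been stressed in Ref.~\cite{JPAC}. Covariants that avoid kinematic singularities
for general spins at fixed external masses go back to Refs.~\cite{Williams,PRD70}. Unconstrained
partial waves have been worked out case by case for pairs of fermions of spin $1/2$ or
$3/2$~\cite{Stoica} and for bosons of spin $0$ or $1$~\cite{Lutz}. The work closest to ours in technique is that
of Durieux \textit{et al.}~\cite{Durieux}, who write three-point amplitudes as monomials in the spinor
brackets of Ref.~\cite{AHH}, subject to one cubic relation. A singularity-free basis can be read off
from their result, but its members have no definite parity, $L$ or $S$.

To our knowledge, no general basis has been given that both carries the labels $(L,S)$, on which
barrier factors and truncations rely, and has unconstrained couplings. We construct one explicitly,
for all spins and with all three masses variable. We also determine how pure its waves can be made.
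Any finite order in the momentum can be reached, whereas exact purity forces kinematic singularities
except in cases that we list completely. In particular, no rescaling of the amplitudes of
Refs.~\cite{Huang,Jing26} removes these singularities for $\psi\to\Delta\bar\Delta$. The brackets, the
cubic relation and the counting that we use are those of Ref.~\cite{Durieux}, and the description of
a pseudothreshold as a threshold with changed signs is classical~\cite{JacksonHite}. We rederive them
in the form we need.

Section~\ref{S:kin} states the requirement on the amplitudes, and Sec.~\ref{S:prep} prepares the wave
functions and vertices. The general formula, its proof and the explicit amplitudes follow in
Sec.~\ref{S:amp}. Pure waves and charge conjugation are discussed in Sec.~\ref{S:disc}.

\section{Intermediate resonances and their kinematics}\label{S:kin}

The chains of interest are $\psi\to\Delta\bar\Delta$ and $\psi\to\bar pN^*$ with
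$N^*\to\Delta\pi$, $p\rho$ or $p\sigma$. Each step is a decay $0\to1+2$ with spins $j_0,j_1,j_2$,
whose sum is an integer. The momenta are $P=p_0=p_1+p_2$, and the invariant masses $M=m_0$, $m_1$, $m_2$
are treated as independent variables. We define
\begin{equation}
Q=M-m_1-m_2,\quad D_0=M+m_1+m_2,\quad D_1=M+m_1-m_2,\quad D_2=M-m_1+m_2 .
\end{equation}
The breakup momentum satisfies $q^2=QD_0D_1D_2/(4M^2)$. The threshold is $Q=0$, and the
pseudothresholds are $D_1=0$ and $D_2=0$. We write $\cR$ for the ring of polynomials in the $m_i$ and
$1/m_i$, so that $q^2\in\cR$.

Let $\Omega$ be a domain of complex masses in which $Mm_1m_2\ne0$. The main example is $\Omega_+$,
given by $\mathrm{Re}\,m_i>0$, in which each $m_i^2$ runs over the plane cut along the negative axis.
An amplitude is called \emph{regular} on $\Omega$ if it is a finite sum of contractions of the three
Rarita-Schwinger wave functions~\cite{RS} with $p_1^\mu$, $p_2^\mu$, $g^{\mu\nu}$,
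$\epsilon^{\mu\nu\rho\sigma}$, $\gamma^\mu$ and $\gamma^5$, with coefficient functions analytic on
$\Omega$. Every effective Lagrangian gives such an amplitude.

Regular amplitudes $\cA_\beta$ form a \emph{regular basis} if every regular amplitude equals
$\sum_\beta g_\beta\cA_\beta$ with unique couplings $g_\beta$ analytic on $\Omega$. The couplings then
have no kinematic singularities. They obey no kinematic constraints either, since any choice of
analytic $g_\beta$ is allowed.

\section{Preparations}\label{S:prep}

\subsection{Wave functions}

We collect the spin states of each particle with an auxiliary spinor $\zeta=(x,y)^T$ and the monomials
\begin{equation}
\phi_{j\sigma}(\zeta)=\binom{2j}{j+\sigma}^{1/2}x^{j+\sigma}y^{j-\sigma}.
\end{equation}
Let $\bm\tau$ be the Pauli matrices, $\varepsilon=\im\tau_2$, $\hat p=p^0+\bm p\cdot\bm\tau$ and
$\bar p=p^0-\bm p\cdot\bm\tau$. For a particle of rapidity $\bm\theta$ we put
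$\xi=\exp(\bm\theta\cdot\bm\tau/2)\zeta$ and $\chi=\exp(-\bm\theta\cdot\bm\tau/2)\zeta$. They satisfy
\begin{equation}
\bar p\,\xi=m\chi,\qquad \hat p\,\chi=m\xi .\label{eq:dirac}
\end{equation}
With $\slashed p=\left(\begin{smallmatrix}0&\bar p\\ \hat p&0\end{smallmatrix}\right)$ and
$\gamma^5=\mathrm{diag}(-1,1)$, the Dirac spinors and the polarization vector $e^\mu$ are
\begin{equation}
u=\frac1{\sqrt2}\begin{pmatrix}\chi\\ \xi\end{pmatrix},\qquad v=\gamma^5u,\qquad
\bar u=\frac1{\sqrt2}(\chi^T\varepsilon,\ \xi^T\varepsilon),\qquad
\hat e=-\sqrt2\,\xi\chi^T\varepsilon .\label{eq:wf}
\end{equation}
In terms of the usual spin-$1$ states, $e=x^2e(+1)+\sqrt2\,xy\,e(0)+y^2e(-1)$. The coefficient of
$\phi_{j\sigma}$ in $e^{\mu_1}\cdots e^{\mu_n}$ or in $e^{\mu_1}\cdots e^{\mu_n}u$ is the
Rarita-Schwinger wave function of spin $j=n$ or $n+\hf$. For outgoing particles we substitute
$(x^*,y^*)\to(-y,x)$, which turns $u^\dagger\gamma^0$ into the above $\bar u$, and $e^*$ into $-e$.

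Thus each wave function has degree $2j$ in $(\xi,\chi)$. Conversely, Eq.~(\ref{eq:dirac}) converts
$\xi$ and $\chi$ into each other, so any product of $2j$ of their components can be extracted from
the wave function by dividing only by powers of $m$. The regular amplitudes are therefore the
contractions of momenta with $2j_i$ spinors of each particle $i$, with analytic coefficients.

\subsection{Partial waves}

In the rest frame of the mother, with particle 1 along $+z$, an amplitude with helicity couplings
$F_{\lambda_1\lambda_2}$ becomes the polynomial
\begin{equation}
\cA=\sum_{\lambda_1\lambda_2}(-1)^{j_1+j_2+\delta}F_{\lambda_1\lambda_2}\,
\phi_{j_0\delta}(\zeta_0)\,\phi_{j_1,-\lambda_1}(\zeta_1)\,\phi_{j_2\lambda_2}(\zeta_2),
\qquad\delta=\lambda_1-\lambda_2 .\label{eq:hel}
\end{equation}
It lies in the space $V$ with orthonormal basis $|\sigma\rangle=\prod_i\phi_{j_i\sigma_i}(\zeta_i)$, where
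$\sigma_0+\sigma_1+\sigma_2=0$. The dimension $N$ of $V$ is the number of helicity couplings.

The spins act on polynomials by $J_i^+=x_i\partial/\partial y_i$ and $J_i^-=y_i\partial/\partial x_i$. The pure
wave $\Phi_{LS}\in V$ is the common eigenvector of $\bm L^2=(\bm J_0+\bm J_1+\bm J_2)^2$ and
$\bm S^2=(\bm J_1+\bm J_2)^2$, with any constant normalization. Its helicity couplings are those of Jacob
and Wick~\cite{JW},
\begin{equation}
F_{\lambda_1\lambda_2}\propto(L\,0\,S\,\delta|j_0\,\delta)\,(j_1\,\lambda_1\,j_2\,{-\lambda_2}|S\,\delta).\label{eq:JW}
\end{equation}
We denote by $V_L$ the span of the waves with given $L$, and by $V_{\le L}$ the sum of the $V_{L'}$
with $L'\le L$. The reflection $x_i\leftrightarrow y_i$ sends $|\sigma\rangle$ to $|{-\sigma}\rangle$ and
multiplies $\Phi_{LS}$ by $(-1)^{j_0+j_1+j_2-L}$.

From now on $\{i,k,l\}=\{0,1,2\}$. We introduce the nine polynomials
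\begin{equation}
a_{ik}=x_iy_k-y_ix_k,\qquad b_{ik}=x_iy_k+y_ix_k,\qquad t_i=x_iy_i .
\end{equation}
Direct expansion gives
\begin{gather}
4t_it_k=b_{ik}^2-a_{ik}^2,\qquad 2t_ia_{kl}=b_{ik}a_{il}-a_{ik}b_{il},\qquad
2t_ib_{kl}=b_{ik}b_{il}-a_{ik}a_{il},\label{eq:quad0}\\
a_{12}b_{01}b_{02}=a_{12}a_{01}a_{02}+b_{12}(b_{01}a_{02}-a_{01}b_{02}).\label{eq:cub0}
\end{gather}
The \emph{order} $\ell$ of a monomial in these polynomials is its number of factors $b$ and $t$.

\medskip\noindent\textbf{Lemma.} \textit{The monomials in $V$ of order $\ell\le L$ span $V_{\le L}$. A
monomial of order $\ell$ contains only waves with $L\equiv\ell$ (mod 2).}

\smallskip\noindent\textit{Proof.} The $a$'s are rotational scalars, while the $b$'s and $t$'s are components
of vectors. Hence a monomial of order $\ell$ lies in $V_{\le\ell}$. It has $j_0+j_1+j_2-\ell$ factors
$a$, each odd under the reflection, which proves the second statement.

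For the converse, contract the spin-$L$ multiplet of $\Phi_{LS}$ with $2L$ copies of a further spinor
$(x',y')$. Every $SL(2)$-invariant polynomial of several spinors is a polynomial in their $2\times2$
determinants~\cite{Weyl}. So the result is a polynomial in the $a_{ik}$ and the $x_iy'-y_ix'$, of degree
$2L$ in the latter. The wave $\Phi_{LS}$ is proportional to the coefficient of $(x'y')^L$. It is thus a sum
of products of $a$'s with $L$ factors $x_iy_i=t_i$ or $x_iy_k=(b_{ik}+a_{ik})/2$. \hfill$\square$

\subsection{Effective vertices}

With the Lorentz invariant brackets $\ab{ik}=\xi_i^T\varepsilon\xi_k$ and $[ik]=\chi_i^T\varepsilon\chi_k$
we define nine elementary vertices,
\begin{gather}
A_{ik}=\hf(\ab{ik}+[ik]),\qquad ik=01,02,12,\nonumber\\
B_{01}=-m_1(\ab{01}-[01]),\qquad B_{02}=m_2(\ab{02}-[02]),\qquad
B_{12}=\frac{m_1m_2}{M}(\ab{12}-[12]),\label{eq:vert}\\
Y_0=-\hf\,\xi_0^T\varepsilon\hat p_1\chi_0,\qquad
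Y_1=\frac{m_1}{2M}\,\xi_1^T\varepsilon\hat P\chi_1,\qquad
Y_2=-\frac{m_2}{2M}\,\xi_2^T\varepsilon\hat P\chi_2 .\nonumber
\end{gather}
In the frame of Eq.~(\ref{eq:hel}) the rapidities obey $\theta_0=0$,
$m_1\sinh\theta_1=-m_2\sinh\theta_2=q$ and $m_1m_2\sinh(\theta_1-\theta_2)=Mq$. The brackets $\ab{ik}$ and
$[ik]$ equal $a_{ik}\cosh\frac{\theta_i-\theta_k}2\pm b_{ik}\sinh\frac{\theta_i-\theta_k}2$. Therefore
\begin{equation}
A_{ik}=c_{ik}\,a_{ik},\qquad B_{ik}=\frac{q}{c_{ik}}\,b_{ik},\qquad Y_i=q\,t_i ,\label{eq:frame}
\end{equation}
where $c_{ik}=\cosh\frac{\theta_i-\theta_k}2$ is given by
\begin{equation}
c_{01}^2=\frac{D_0D_1}{4Mm_1}=1+\frac{QD_2}{4Mm_1},\quad
c_{02}^2=\frac{D_0D_2}{4Mm_2}=1+\frac{QD_1}{4Mm_2},\quad
c_{12}^2=\frac{D_1D_2}{4m_1m_2}=1+\frac{QD_0}{4m_1m_2}.\label{eq:c}
\end{equation}
We also need the composite vertex
\begin{equation}
W=A_{01}A_{02}+\frac{B_{01}B_{02}}{4m_1m_2}
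=c_{01}c_{02}\Big(a_{01}a_{02}+\frac{Q}{D_0}b_{01}b_{02}\Big).\label{eq:W}
\end{equation}
In terms of $W$ the cubic relation reads
\begin{equation}
A_{12}B_{01}B_{02}=\frac{2m_1m_2Q}{M}A_{12}W
+B_{12}\Big(\frac{D_1}{2m_1}B_{01}A_{02}-\frac{D_2}{2m_2}A_{01}B_{02}\Big).\label{eq:cub}
\end{equation}
To check it, insert Eq.~(\ref{eq:frame}) and use $2M-Q=D_0$ together with
\begin{equation}
\frac{c_{01}c_{02}}{c_{12}}=\frac{D_0}{2M},\qquad \frac{c_{01}c_{12}}{c_{02}}=\frac{D_1}{2m_1},\qquad
\frac{c_{02}c_{12}}{c_{01}}=\frac{D_2}{2m_2}.\label{eq:cc}
\end{equation}
The relation then becomes $q^2$ times Eq.~(\ref{eq:cub0}). The choice of $W$ serves two purposes. It
has the same threshold limit as $A_{01}A_{02}$, and it lets us solve for a term of highest order without
dividing by any $D_i$.

\section{Decay amplitudes in tensor formalism}\label{S:amp}

\subsection{The general formula}

For given spins we define the nonnegative integers
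\begin{equation}
\kappa_i=\max(0,\,j_i-j_k-j_l),\qquad n_{ik}=(j_i-\kappa_i)+(j_k-\kappa_k)-(j_l-\kappa_l).\label{eq:n}
\end{equation}
Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ run over the integer triples with
\begin{equation}
0\le\alpha_1\le n_{01},\qquad0\le\alpha_2\le n_{02},\qquad0\le\alpha_3\le n_{12},\qquad
\alpha_1\alpha_2(n_{12}-\alpha_3)=0 .\label{eq:range}
\end{equation}
With $r=\min(n_{01}-\alpha_1,\,n_{02}-\alpha_2)$ we put
\begin{equation}
U_\alpha=Y_0^{\kappa_0}Y_1^{\kappa_1}Y_2^{\kappa_2}\;W^r\,
A_{01}^{n_{01}-\alpha_1-r}A_{02}^{n_{02}-\alpha_2-r}A_{12}^{n_{12}-\alpha_3}\,
B_{01}^{\alpha_1}B_{02}^{\alpha_2}B_{12}^{\alpha_3}.\label{eq:U}
\end{equation}
The replacements $A\to a$, $B\to b$, $Y\to t$, $W\to a_{01}a_{02}$ turn $U_\alpha$ into a monomial
$\omega_\alpha\in V$ of order $\ell_\alpha=\sum_i\kappa_i+\alpha_1+\alpha_2+\alpha_3$. We show below that
the $\omega_\alpha$ are a basis of $V$, and that the numbers $T_{LS}^\alpha$ in
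$\Phi_{LS}=\sum_\alpha T_{LS}^\alpha\,\omega_\alpha$ vanish unless $L-\ell_\alpha$ is even and nonnegative.
These numbers follow from Eq.~(\ref{eq:JW}) and do not depend on the masses. Our amplitudes are
\begin{equation}
\cA_{LS}=\sum_\alpha T_{LS}^\alpha\,(q^2)^{(L-\ell_\alpha)/2}\,U_\alpha .\label{eq:main}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{For any three spins the following hold.}
\begin{itemize}
\item[(a)] \textit{The $\cA_{LS}$, and also the $U_\alpha$, form a regular basis on every $\Omega$. The couplings of a
regular amplitude are linear combinations of its coefficient functions, with coefficients in $\cR$.}
\item[(b)] \textit{Near threshold, $\cA_{LS}=q^L\,[\Phi_{LS}+O(q^2)]$.}
\item[(c)] \textit{Space inversion multiplies $\cA_{LS}$ by $(-1)^L$ and $U_\alpha$ by $(-1)^{\ell_\alpha}$. For intrinsic parities
$\eta_i$, the parity conserving amplitudes are those with $\eta_0=\eta_1\eta_2(-1)^L$.}
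\item[(d)] \textit{If $j_1=j_2$, the exchange $(p_1,m_1,\zeta_1)\leftrightarrow(p_2,m_2,\zeta_2)$ multiplies
$\cA_{LS}$ by $(-1)^{2j_1+L+S}$.}
\end{itemize}

\subsection{Proof of the general formula}

In the first three steps all linear combinations have coefficients in $\cR$.

\textit{Step 1. Every contraction is a polynomial in the nine vertices.} In two-component notation all
indices are contracted with $\varepsilon$. A contraction is thus a sum of products of traces of momentum
matrices and of chains, where a chain is an alternating product of matrices $\hat p$, $\bar p$ between two
spinors. By $\hat p\bar p'+\hat p'\bar p=2p\cdot p'$ and its barred analogue, we may reorder the momenta and remove repeated ones.
Only two momenta are independent, so the traces are polynomials in the masses.

In a chain between different particles $i$ and $k$, take $p_i$ and $p_k$ as the independent momenta,
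move each to its own end and apply Eq.~(\ref{eq:dirac}). A combination of $\ab{ik}$ and $[ik]$ remains.
A chain from $i$ to $i$ reduces in the same way to $\ab{ii}=[ii]=0$ and to
\begin{equation}
\xi_i^T\varepsilon\hat p_k\chi_i=-\chi_i^T\varepsilon\bar p_k\xi_i ,\label{eq:Yodd}
\end{equation}
which is a multiple of $Y_i$.

\textit{Step 2. The number of factors $Y$ can be made minimal.} For $(s_1s_2)=s_1^T\varepsilon s_2$ the Schouten identity is
\[
(s_1s_2)(s_3s_4)=(s_1s_3)(s_2s_4)-(s_1s_4)(s_2s_3).
\]
Take for $(s_1s_2)$ the side of Eq.~(\ref{eq:Yodd}) with the appropriate chirality, and for $(s_3s_4)$ one of $Y_k$, $\ab{kl}$,
$[kl]$. The right-hand side then contains only chains between different particles. Hence $Y_iY_k$,
$Y_iA_{kl}$ and $Y_iB_{kl}$ can be written without any $Y$.

After repeating this, a monomial has either no $Y$, or a power of a single $Y_i$ and no factor
$A_{kl}$ or $B_{kl}$. Its degrees $2j_0,2j_1,2j_2$ now fix the exponents. It contains $Y_i$ exactly $\kappa_i$
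times, and it has $n_{ik}$ factors that are $A_{ik}$ or $B_{ik}$.

\textit{Step 3. The $U_\alpha$ span.} Replace $A_{01}A_{02}$ by $W-B_{01}B_{02}/(4m_1m_2)$ as long as
possible. This leaves monomials of the form (\ref{eq:U}), which may still violate the last condition in
Eq.~(\ref{eq:range}). A monomial that violates it contains $A_{12}B_{01}B_{02}$, and we apply
Eq.~(\ref{eq:cub}). The first term is again of the form (\ref{eq:U}), with the same $\alpha_3$ and with
$\alpha_1,\alpha_2$ lowered by one. The other terms have larger $\alpha_3$. The claim follows by descending
induction on $\alpha_3$ and, at fixed $\alpha_3$, induction on $\alpha_1$.

\textit{Step 4. The $U_\alpha$ are independent.} Their number is
$(n_{01}+1)(n_{02}+1)(n_{12}+1)-n_{01}n_{02}n_{12}$. If some $\kappa_i>0$, this equals
$(2j_k+1)(2j_l+1)=N$. Otherwise $2j_1=n_{01}+n_{12}$ and $2j_2=n_{02}+n_{12}$, and it equals
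$(2j_1+1)(2j_2+1)-n_{12}(n_{12}+1)$. This counts the pairs with $|\sigma_1+\sigma_2|\le j_0$ and is again $N$.

Wherever $q\neq0$, the nine vertices are nonzero multiples of $a,b,t$, whose monomials span $V$ by the Lemma.
So the $N$ amplitudes $U_\alpha$ span $V$ and are independent at such points. These points are dense in
$\Omega$, and the couplings are unique. This proves (a) for the $U_\alpha$.

\textit{Step 5. Passing to $\cA_{LS}$.} Repeat Steps 2 and 3 for the monomials in $a,b,t$, now using
Eqs.~(\ref{eq:quad0}) and (\ref{eq:cub0}) from left to right. None of these substitutions raises the order.
So each monomial of order $\ell$ is a combination of $\omega_\alpha$ with $\ell_\alpha\le\ell$. The $N$
polynomials $\omega_\alpha$ are therefore a basis of $V$, and by the Lemma those with $\ell_\alpha\le L$
are a basis of $V_{\le L}$.

It follows that $T$ is block triangular, with square invertible diagonal blocks $\ell_\alpha=L$. By the
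second part of the Lemma only even $L-\ell_\alpha$ occur. The powers of $q^2$ in Eq.~(\ref{eq:main}) change
only the off-diagonal blocks. The matrix from the $U_\alpha$ to the $\cA_{LS}$ thus has entries in $\cR$ and a
nonzero constant determinant, so its inverse has entries in $\cR$ too. This proves (a).

\textit{Step 6. Threshold and symmetries.} Equations~(\ref{eq:frame})--(\ref{eq:W}) give
$U_\alpha=q^{\ell_\alpha}[\omega_\alpha+O(Q)]$. Since $Q=O(q^2)$ near threshold, (b) follows. Space inversion
interchanges $\xi\leftrightarrow\chi$ and $\hat p\leftrightarrow\bar p$. It leaves $A$ and $W$ unchanged and
reverses $B$ and, by Eq.~(\ref{eq:Yodd}), also $Y$. This gives (c).

For $j_1=j_2$ we have $\kappa_1=\kappa_2=0$ and $n_{01}=n_{02}$. The exchange acts as
\[
A_{01}\leftrightarrow A_{02},\quad B_{01}\leftrightarrow-B_{02},\quad A_{12}\to-A_{12},\quad
B_{12}\to-B_{12},\quad Y_0\to-Y_0,\quad W\to W .
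\]
So it permutes the $U_\alpha$, including signs, as $\zeta_1\leftrightarrow\zeta_2$ permutes the $\omega_\alpha$,
apart from an extra factor $(-1)^{\ell_\alpha}=(-1)^L$. Under $\zeta_1\leftrightarrow\zeta_2$ the wave
$\Phi_{LS}$ is multiplied by $(-1)^{2j_1-S}$, and (d) follows. \hfill$\square$

\subsection{The formula of \texorpdfstring{$\psi\to\Delta\bar\Delta$}{} and \texorpdfstring{$\psi\to N^*\bar N$}{}}

For $j_0=1$ and $j_1>j_2$ the amplitudes (\ref{eq:U}) are
\begin{equation}
Y_1^{j_1-j_2-1}A_{01}^{2-\alpha_1}B_{01}^{\alpha_1}A_{12}^{2j_2-\alpha_3}B_{12}^{\alpha_3}.
\end{equation}
For $j_1=j_2$, with $n=2j_1-1$, they are
\begin{equation}
\{W,\ B_{01}A_{02},\ A_{01}B_{02}\}\times A_{12}^{n-\alpha_3}B_{12}^{\alpha_3}
\qquad\text{and}\qquad B_{01}B_{02}B_{12}^{n}.
\end{equation}
For the spins treated in Ref.~\cite{Dong} this gives 2, 3, 5 or 6 terms of each parity, as found there.

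For $\Delta(\frac32^+)\bar\Delta(\frac32^-)$ only even $L$ is allowed. The five $U_\alpha$ and their helicity
couplings, read off from Eq.~(\ref{eq:frame}), are listed in Table~\ref{tab:1}. The partial wave amplitudes are
\begin{equation}
\begin{split}
\cA_{01}&=U_{000},\\
\cA_{21}&=3(U_{101}-U_{011})+2q^2U_{000},\\
\cA_{22}&=U_{101}+U_{011},\\
\cA_{23}&=5U_{002}+U_{101}-U_{011}-q^2U_{000},\\
\cA_{43}&=35U_{112}-5q^2U_{002}-15q^2(U_{101}-U_{011})-6q^4U_{000}.
\end{split}\label{eq:five}
\end{equation}
As a check, at threshold the table gives for $\cA_{LS}/q^L$ the rows $(1,-2,1,-1,1)$, $2(1,-2,1,2,-2)$,
$2(1,0,-1,0,0)$, $2(2,6,2,-1,-9)$ and $8(3,9,3,2,18)$, in agreement with Eq.~(\ref{eq:JW}).

\begin{table}[htbp]
\renewcommand\arraystretch{1.4}
\caption{Helicity couplings for $\psi\to\Delta(\frac32^+)\bar\Delta(\frac32^-)$. Each row is to be
multiplied by its factor. Here $\mu=(m_1+m_2)/M$ and $F_{-\lambda_1,-\lambda_2}=F_{\lambda_1\lambda_2}$.}
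\label{tab:1}
\setlength{\tabcolsep}{2mm}
\begin{tabular}{l c c c c c c}\hline\hline
& factor & $\sqrt3F_{\frac12\frac32}$ & $3F_{\frac12,-\frac12}$ & $\sqrt3F_{\frac32\frac12}$
& $-\sqrt2F_{\frac32\frac32}$ & $-3\sqrt2F_{\frac12\frac12}$\\ \hline
$U_{000}=WA_{12}^2$ & $c_{12}^3$ & $1$ & $-2$ & $1$ & $-\mu$ & $\mu$\\
$U_{002}=WB_{12}^2$ & $q^2/c_{12}$ & $1$ & $2$ & $1$ & $-\mu$ & $-3\mu$\\
$U_{101}=B_{01}A_{02}A_{12}B_{12}$ & $q^2c_{02}/c_{01}$ & $1$ & $0$ & $-1$ & $1$ & $-1$\\
$U_{011}=A_{01}B_{02}A_{12}B_{12}$ & $q^2c_{01}/c_{02}$ & $1$ & $0$ & $-1$ & $-1$ & $1$\\
$U_{112}=B_{01}B_{02}B_{12}^2$ & $q^4/(c_{01}c_{02}c_{12}^2)$ & $1$ & $2$ & $1$ & $1$ & $3$\\
\hline\hline
\end{tabular}
\end{table}

The Rarita-Schwinger form follows from Eq.~(\ref{eq:wf}). With $\epsilon^{0123}=1$, evaluation in the frame
of Eq.~(\ref{eq:hel}) gives
\begin{equation}
\begin{split}
W&=-\frac1{\sqrt2}\,\bar u_1\slashed e_0v_2,\qquad
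B_{01}B_{02}=-\frac{\sqrt2\,m_1m_2}{M}\,\bar u_1(Q\slashed e_0+2e_0\cdot p_1)v_2,\\
B_{01}A_{02}&=-\frac{m_1}{\sqrt2M}\,\bar u_1(D_2\slashed e_0+2e_0\cdot p_1)\gamma^5v_2,\\
A_{01}B_{02}&=-\frac{m_2}{\sqrt2M}\,\bar u_1(D_1\slashed e_0-2e_0\cdot p_1)\gamma^5v_2,\\
A_{12}^2&=\frac{D_1D_2\,g^{\mu\nu}-2P^\mu P^\nu}{4m_1m_2}\,e_{1\mu}e_{2\nu},\qquad
A_{12}B_{12}=-\frac{\im}{M}\,\epsilon^{\mu\nu\rho\sigma}e_{1\mu}e_{2\nu}p_{1\rho}p_{2\sigma},\\
B_{12}^2&=\frac{m_1m_2}{M^2}\,(QD_0\,g^{\mu\nu}-2P^\mu P^\nu)\,e_{1\mu}e_{2\nu}.
\end{split}
\end{equation}
In each product one replaces $e_{1\mu}\bar u_1$ by $\bar u_\mu(p_1)$ and $e_{2\nu}v_2$ by $v_\nu(p_2)$,
while $e_0$ is the polarization of the $\psi$.

\subsection{The formula of \texorpdfstring{$\Delta\to p\pi$}{}, \texorpdfstring{$N^*\to p\sigma$}{} and
\texorpdfstring{$\rho(\sigma)\to\pi\pi$}{}}

From here on $j=j_0$. For $j_1=\hf$ and $j_2=0$ we find
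\begin{equation}
\cA_{j-\frac12,\frac12}=Y_0^{j-\frac12}A_{01}\propto(e_0\cdot p_1)^{j-\frac12}\,\bar u_1u_0,\qquad
\cA_{j+\frac12,\frac12}=Y_0^{j-\frac12}B_{01}\propto m_1(e_0\cdot p_1)^{j-\frac12}\,\bar u_1\gamma^5u_0 .
\end{equation}
Hence $\Delta(\frac32^+)\to p\pi$ and $\Delta(\frac72^+)\to p\pi$, with $L=1$ and $3$, carry no $\gamma^5$.
For these two spins the parity labels are interchanged in the version of Ref.~\cite{Dong} that we have used.
The amplitudes of $\rho\to\pi\pi$ and $\sigma\to\pi\pi$ are $Y_0$ and $1$.

\subsection{The formula of \texorpdfstring{$N^*\to\Delta\pi$}{}}

For $j=\hf$ the amplitudes are $Y_1A_{01}$ with $L=1$ and $Y_1B_{01}$ with $L=2$. For $j\ge\thf$, omitting the
common factor $Y_0^{j-3/2}$, they are
\begin{equation}
\begin{aligned}
\cA_{j-\frac32,\frac32}&=A_{01}^3,&\qquad \cA_{j+\frac12,\frac32}&=A_{01}(2jB_{01}^2-q^2A_{01}^2),\\
\cA_{j-\frac12,\frac32}&=A_{01}^2B_{01},& \cA_{j+\frac32,\frac32}&=B_{01}[(2j+2)B_{01}^2-3q^2A_{01}^2].
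\end{aligned}
\end{equation}

\subsection{The formula of \texorpdfstring{$N^*\to p\rho$}{}}

For $j=\hf$ we have
\begin{equation}
\begin{aligned}
\cA_{0,\frac12}&=A_{02}A_{12},&\qquad \cA_{2,\frac32}&=3B_{02}B_{12}-q^2A_{02}A_{12},\\
\cA_{1,\frac12}&=B_{02}A_{12},& \cA_{1,\frac32}&=3A_{02}B_{12}-B_{02}A_{12}.
\end{aligned}
\end{equation}
For $j\ge\thf$, again omitting $Y_0^{j-3/2}$,
\begin{equation}
\begin{aligned}
\cA_{j-\frac32,\frac32}&=WA_{02},&
\cA_{j+\frac12,\frac12}&=(B_{01}A_{02}-A_{01}B_{02})B_{02},\\
\cA_{j-\frac12,\frac12}&=B_{01}A_{02}^2-WB_{02},&\quad
\cA_{j+\frac12,\frac32}&=2j(2B_{01}A_{02}+A_{01}B_{02})B_{02}-3q^2WA_{02},\\
\cA_{j-\frac12,\frac32}&=B_{01}A_{02}^2+2WB_{02},&
\cA_{j+\frac32,\frac32}&=(2j+2)B_{01}B_{02}^2-q^2(B_{01}A_{02}^2+2WB_{02}).
\end{aligned}
\end{equation}

\section{Discussion}\label{S:disc}

\subsection{Comparison to the L-S schemes}

The existing L-S amplitudes are of two kinds~\cite{Huang,Jing26}. In the first kind the ordinary wave
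functions are projected transverse to $P$. These share property (b) of Theorem~1, but in general not (a).
For instance, every helicity-zero coupling of a vector daughter 1 then carries the factor $P\cdot p_1$.
Such amplitudes fail to span $V$ at $M^2+m_1^2=m_2^2$, where $q\ne0$, whereas a regular basis spans $V$
there by Step 4.

The second kind consists of exactly pure waves. For $\psi\to\Delta\bar\Delta$, Eq.~(\ref{eq:cc}) gives
\begin{equation}
q^2c_{12}\,\Phi_{22}=\frac{D_1}{2m_1}U_{101}+\frac{D_2}{2m_2}U_{011},\qquad
\Phi_{22}=\omega_{101}+\omega_{011}.\label{eq:pure22}
\end{equation}
Since $D_1$ and $D_2$ have no common zero, every regular pure $(2,2)$ amplitude is an analytic multiple of this
one. But $\omega_{101}-\omega_{011}$ is orthogonal to $\Phi_{22}$, so the $(2,2)$ component of the regular
amplitude $U_{101}$ is $m_1/D_1$ times Eq.~(\ref{eq:pure22}). Its coupling has a pole at the pseudothreshold.
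The general situation is as follows.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix the three spins and the parity $(-1)^L$.}
\begin{itemize}
\item[(a)] \textit{For every integer $K>j_0+j_1+j_2$ there is a basis with all the properties of Theorem~1
whose members equal $q^Lf_{LS}\Phi_{LS}+O(Q^K)$, with scalar functions $f_{LS}=1+O(Q)$.}
\item[(b)] \textit{A regular basis on $\Omega_+$ in which each member is a scalar function times a single $\Phi_{LS}$
exists if and only if either at most one wave is allowed, or $j_1=j_2=\hf$ and the waves are
$(L,S)=(j_0\pm1,1)$.}
\end{itemize}

\noindent\textit{Proof of (a).} Label the waves by $\beta,\gamma$ in order of increasing $L$, and write
$\cA_\beta=\sum_\gamma q^{L_\gamma}\Phi_\gamma H_{\gamma\beta}$. By Eq.~(\ref{eq:frame}) and the Lemma, the entries
of $H$ are polynomials in the $c_{ik}^{\pm1}$ with coefficients in $\cR$. By Eq.~(\ref{eq:c}) and the binomial
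series, they agree modulo $Q^K$ with elements of $\cR$.

Theorem~1(b) shows that at $Q=0$ the matrix $H$ is lower triangular with unit diagonal. All pivots in Gaussian
elimination are therefore $1+O(Q)$, and they are invertible in $\cR$ modulo $Q^K$. We obtain a unique
factorization $H=H_-H_0H_+$ modulo $Q^K$. Here $H_0=1+O(Q)$ is diagonal, and $H_-$, $H_+$ are lower and upper
triangular with unit diagonal. The matrix
\[
G=H_+^{-1}\cdot\big(H_0^{-1}H_-^{-1}H_0\big)
\]
satisfies $HG=H_0$ modulo $Q^K$. Both of its factors are triangular with unit diagonal, and we represent them by
matrices of the same shape over $\cR$. Then $\det G=1$ exactly, and $\sum_\gamma\cA_\gamma G_{\gamma\beta}$ is
a regular basis of the required form.

For $j_1=j_2$ the exchange acts on Eq.~(\ref{eq:frame}) as $\zeta_1\leftrightarrow\zeta_2$,
$m_1\leftrightarrow m_2$, $q\to-q$. So $H$ is invariant under $m_1\leftrightarrow m_2$ combined with conjugation by
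$\mathrm{diag}[(-1)^{L+S}]$. Its factors are invariant by uniqueness. Averaging their representatives over this operation
makes $G$ invariant, and property (d) is kept. \hfill$\square$

\medskip\noindent\textit{Proof of (b).} If there is a single wave, $\cA_{LS}$ is already pure. In the second
case a regular basis is given by $Y_0^{j_0-1}A_{01}A_{02}$ and $Y_0^{j_0-1}B_{01}B_{02}$. They equal
$c_{01}c_{02}(qt_0)^{j_0-1}$ times $a_{01}a_{02}$ and $(4m_1m_2Q/D_0)\,b_{01}b_{02}$, respectively. The first is
pure by the Lemma. The second becomes pure when we add the first multiplied by a suitable constant times $m_1m_2Q/D_0$.
This is allowed because $D_0\ne0$ on $\Omega_+$.

Conversely, let $f_\beta\Phi_\beta$ be a regular basis on $\Omega_+$, and let $V'\subset V$ be the span of
these $\Phi_\beta$. Continue analytically to a generic point of $\Omega_+$ on the plane $D_i=0$, with $i=1$ or
$2$, and put $z=\sqrt{D_i}$. The other three factors of $q^2$ do not vanish there, since each differs from
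$\pm D_i$ by twice a mass. Let $Z_i$ be the unitary map $x_i\to-x_i$, which interchanges $a_{ik}$ and $b_{ik}$
up to a sign. By Eqs.~(\ref{eq:frame}) and (\ref{eq:c}), the nine vertices are, in some order and up to
nonvanishing analytic factors,
\[
Z_ia,\qquad z\,Z_ib,\qquad z\,Z_it ,
\]
where $a$, $b$ and $t$ each run over their three values.

Let $\Lambda$ be the set of combinations of regular amplitudes of both parities, with coefficients locally analytic in
$z$ and the two remaining mass variables. By the Lemma, $\Lambda$ consists of the sums $\sum_Lz^LZ_iv_L$ with
analytic $v_L\in V_L$. A constant vector $v\in V'$ therefore satisfies $z^Lv\in\Lambda$ exactly when
$v\in Z_iV_{\le L}$. On the other hand, each $f_\beta$ is $z^{\nu_\beta}$ times a nonvanishing function. So the
same condition holds exactly when $v$ is a combination of the $\Phi_\beta$ with $\nu_\beta\le L$.

Thus $V'\cap Z_iV_{\le L}$ is spanned by some of the $\Phi_\beta$, for every $L$. Since $Z_i$ commutes or
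anticommutes with the reflection, each $Z_iV_L$ is contained in $V'$ or orthogonal to it. Taking successive
orthogonal complements, we see that every $\Phi_\beta$ lies in a single $Z_iV_L$. Consequently the four operators
$\bm L^2$, $Z_1\bm L^2Z_1$, $Z_2\bm L^2Z_2$ and $\bm S^2$ commute on $V'$.

Now put $h_{ik}=\hf(J_i^+J_k^-+J_i^-J_k^+)$ and
$d=\sigma_0\sigma_1+\sigma_0\sigma_2+\sigma_1\sigma_2=-\sigma_1^2-\sigma_2^2-\sigma_1\sigma_2$. Up to constants,
\[
\hf\bm L^2=d+h_{01}+h_{02}+h_{12},\qquad \hf\bm S^2=\sigma_1\sigma_2+h_{12}.
\]
Conjugation by $Z_i$ reverses the signs of $h_{ik}$ and $h_{il}$. Hence the operators
\begin{equation}
d+h_{01},\qquad d+h_{02},\qquad d-h_{12},\qquad \sigma_1\sigma_2+h_{12}\label{eq:comm}
\end{equation}
commute on $V'$. The last two add up to $-(\sigma_1^2+\sigma_2^2)$, which commutes with $d$. It follows that
$\sigma_1^2+\sigma_2^2$ commutes with each $h_{ik}$ on $V'$.

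The space $V'$ is spanned by the vectors $|\sigma\rangle\pm|{-\sigma}\rangle$, with the sign fixed by the parity.
Suppose that $\sigma'\neq-\sigma$ arises from $\sigma$ by moving one unit between particles $i$ and $k$, and that
neither of the two vectors vanishes. Then $h_{ik}$ has a nonzero matrix element between them. Indeed
$\langle\sigma'|h_{ik}|\sigma\rangle>0$, while $\langle\sigma'|h_{ik}|{-\sigma}\rangle$ contributes only if
$\sigma$ or $\sigma'$ is zero, and then the sign must be plus. So $\sigma_1^2+\sigma_2^2$ must be the same for $\sigma$ and $\sigma'$.
We distinguish three cases.

(i) One spin is zero. The triples $\sigma$ then lie on a line through the origin, and $\sigma_1^2+\sigma_2^2$
grows strictly with the distance from it. Two or more waves would give two consecutive triples with different
values. So at most one wave is allowed.

(ii) No spin is zero, and $(j_1,j_2)\ne(\hf,\hf)$. After interchanging 1 and 2 if necessary, one of the following
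pairs $\sigma,\sigma'$ gives a contradiction:
\[
\begin{array}{ll}
(-1,0,1),\ (0,-1,1) & \text{for integer } j_1 \text{ and } j_2,\\[2pt]
(-\hf,0,\hf),\ (\hf,-1,\hf) & \text{for integer } j_1 \text{ and half-integer } j_2,\\[2pt]
(0,\hf,-\hf),\ (-1,\thf,-\hf)\quad & \text{for half-integer } j_1\ge\thf \text{ and half-integer } j_2 .
\end{array}
\]

(iii) $j_1=j_2=\hf$ and $j_0\ge1$. One parity is the stated exception. The other has $L=j_0$ and the minus sign,
with the two vectors built on $(-1,\hf,\hf)$ and $(0,-\hf,\hf)$. On them $d-h_{12}=\mathrm{diag}(-\frac34,\frac14)$,
while $d+h_{01}$ has a nonzero off-diagonal element. This contradicts Eq.~(\ref{eq:comm}). \hfill$\square$

\medskip
Exactly pure waves can thus be regular on $\Omega_+$ for $\psi\to p\bar p$ and $\Delta\to p\pi$. They cannot for
$\psi\to\Delta(1232)\bar\Delta(1232)$, for $N^*\to p\rho$, or for $N^*\to\Delta\pi$ with $j\ge\thf$.

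\subsection{Charge conjugation for broad resonances}

Let particle 2 be the antiparticle of particle 1, and let the mother have C-parity $\eta_C$. Charge conjugation
exchanges the daughters, and reordering their creation operators gives a sign $(-1)^{2j_1}$. By Theorem~1(d)
and the uniqueness of the couplings, C is conserved exactly when
\begin{equation}
g_{LS}(M,m_2,m_1)=\eta_C(-1)^{L+S}\,g_{LS}(M,m_1,m_2).
\end{equation}
In Eq.~(\ref{eq:five}) the couplings $g_{01}$, $g_{21}$, $g_{23}$ and $g_{43}$ are therefore symmetric in the two
$\Delta$ masses, while $g_{22}$ is $m_1-m_2$ times a symmetric analytic function. Ref.~\cite{Dong} suggested looking for
C violation in a wave with the wrong value of $(-1)^{L+S}$. For a broad $\Delta$ this wave is allowed at
$m_1\ne m_2$, and only the symmetric part of $g_{22}$ tests C.

\section{Summary}

We have constructed the tensor amplitudes (\ref{eq:main}) for every two-body decay of massive particles. They are
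complete and independent, their couplings are free of kinematic singularities and constraints in all three masses,
and each has the threshold behavior, parity and exchange symmetry of one wave $(L,S)$. The admixture of other
waves can be postponed to any order in $q^2$, and Theorem~2 lists all cases in which it can be removed exactly.
The amplitude of a whole chain is obtained as usual by multiplying the vertices and propagators and summing over the
intermediate spin states.

Our results do not cover massless particles or the points $m_i=0$, which lie outside the physical region of these decays.
The dynamical mass dependence, such as resonance poles, unitarity cuts and the damping part of the barrier factors,
remains in the couplings and propagators and has to be modeled in each analysis.

\end{document}
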